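# Flavor-Change with a Light Sbottom: Two-Loop Amplitudes and Bounds for General Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flavor-changing couplings of a light sbottom to gluinos are constrained for general masses with $m_b/2<m_{\tilde b}<m_{\tilde g}$ and $m_{\tilde g}\gg m_b$. The two-loop $b\to s\gamma$ and $b\to sg$ matrix elements of the quark-squark operators are computed with their full dependence on $m_b/m_{\tilde b}$. They carry no strong phase, and they imply a mixing into the dipole operators twice as large as previously reported. Both chiralities are then bounded simultaneously, for arbitrary CP-violating phases and without relying on calculated strong phases. Relative to the Standard Model amplitude, the allowed $b\to s$ couplings are about seven times smaller than in the most complete earlier analysis. A $b\to sg$ branching ratio of 5–10% is excluded, and explicit $b\to d$ bounds are given.

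## 1. Introduction and Motivation

A sbottom of 2–5.5 GeV and gluinos of 12–16 GeV were proposed by Berger *et al.* [1] to explain the $b$ production rate at the Tevatron. Becher, Braig, Kagan and Neubert [2] observed that rare $B$ decays are very sensitive to the flavor-changing couplings $\epsilon^{AB}_{i3}$ of these particles. Keeping one chirality, they found $|\epsilon_{23}^{LR}|\lesssim5\times10^{-5}$, with room for a $b\to sg$ branching ratio of 5–10%. They called this bound illustrative, because unknown two-loop sbottom effects could rescale it.

Their second paper [3] is the most complete analysis known to us. It added the two-loop anomalous dimensions, but omitted the two-loop matrix elements and all dependence on $m_{\tilde b}$. Its $B\to X_s\gamma$ analysis allows $|\epsilon_{23}^{LR}|$ up to $10^{-4}$ and $|\epsilon_{23}^{RL}|$ up to about $6\times10^{-5}$. The direct CP asymmetry gave $-2\times10^{-5}<{\rm Im}\,\epsilon_{23}^{LR}<5\times10^{-5}$.

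The original mass window has since been closed. Janot [4] excluded hadronically decaying sbottoms below 7.5 GeV, and Kaplan and Schwartz [5] excluded gluinos below 51 GeV. A useful bound must therefore cover heavier and possibly widely separated masses. The standard gluino calculations at one loop [6] and two loops [7] remove all superpartners at a common scale above $m_b$. They neither resum $\ln(m_{\tilde g}/m_{\tilde b})$ nor retain $m_b/m_{\tilde b}$. The usual limit on the phase of the electromagnetic dipole coefficient [8] also cannot be taken over, as we will see.

In this paper we compute the missing matrix elements, correct the anomalous dimensions and restore the mass dependence. We then bound the CP-violating phase using observables that do not require a strong phase. The main results are Eqs. (9), (19) and (20). Like [2, 3], we assume that the remaining superpartners contribute negligibly. All numerical results are obtained by hand from the displayed formulae and quoted inputs.

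## 2. The low energy effective Hamiltonian

Let $\Gamma^{L,R}_{i3}$ be the components of the light sbottom along the partners of $d^i_{L,R}$, with $\Gamma^L_{33}=\sin\theta$ and $\Gamma^R_{33}=\cos\theta$. The flavor-changing couplings are $\epsilon^{AB}_{i3}=\Gamma^{A*}_{i3}\Gamma^B_{33}$. We use the conventions of [3], with $iD=i\partial+eQ_dA+g_sA^at^a$. Below the gluino mass,

$$
{\cal H}=\frac{4\pi\alpha_s(m_{\tilde g})}{m_{\tilde g}}\sum_i{\cal C}_i\left[\epsilon^{LR}_{23}O_i+(L\leftrightarrow R)\right], \tag{1}
$$

$$
O_S=\bar s_Lb_R\,\tilde b^\dagger\tilde b,\qquad O_A=\bar s_Lt^ab_R\,\tilde b^\dagger t^a\tilde b,
$$

$$
O_7=-\frac{e}{16\pi^2}\bar s_L\sigma_{\mu\nu}F^{\mu\nu}b_R,\qquad O_8=-\frac{g_s}{16\pi^2}\bar s_L\sigma_{\mu\nu}G^{\mu\nu}b_R .
$$

The squark operators of [3] are $O_1=\frac49O_S-\frac13O_A$ and $O_2=\frac13O_S+2O_A$. Operators that change sbottom number do not contribute at first order in $1/m_{\tilde g}$.

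The matching conditions [3, 6], with $x=m_{\tilde b}^2/m_{\tilde g}^2$, are

$$
{\cal C}_S=\tfrac89,\quad{\cal C}_A=-\tfrac23,\quad{\cal C}^0_7=-\tfrac49f_1,\quad{\cal C}^0_8=-\tfrac16f_1-\tfrac32f_2, \tag{2}
$$

$$
f_1=\int_0^1\!\frac{a\bar a\,da}{a+x\bar a}=\frac{1-x^2+2x\ln x}{2(1-x)^3},\qquad
f_2=\int_0^1\!\frac{a^2\,da}{a+x\bar a}=\frac{1-4x+3x^2-2x^2\ln x}{2(1-x)^3}.
$$

A bar on a Feynman parameter means $\bar a=1-a$. The full one-loop dependence on $x$ has been absorbed into the dipole coefficients.

A helicity flip on the external $b$ line gives the same integrals with an extra factor $\bar a/2$, whose average is at most $1/3$. The relative correction is thus at most $(m_b/3m_{\tilde g})|\tan\theta|$ for $LR$ and $(m_b/3m_{\tilde g})|\cot\theta|$ for $RL$. We assume that these are small and drop them. For $\sin\theta=0.38$ the larger one is below 8% if $m_{\tilde g}>51$ GeV, but about 25% at 15 GeV.

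**Two-loop matrix elements.** Insert $O_S$ or $O_A$ into the on-shell $b\to s\gamma$ or $b\to sg$ amplitude and close the sbottom line. Through two loops, the diagrams fall into three classes according to the number of gauge bosons leaving the sbottom loop.

- With none, the loop gives a multiple of $\bar s_Lb_R$, which is removed by rediagonalizing the quark masses.
- With one, of momentum $P$, the loop is proportional to $P^\mu$. At one loop it vanishes by symmetric integration. At two loops the boson is external, and transversality gives zero.
- With two, one boson is external and the other is a gluon ending on the $b$ or $s$ line. These diagrams are of Barr–Zee type [9].

Only the last class survives. Charge conjugation makes the loop symmetric in the two gauge generators. The color and charge factors for an external photon and gluon are therefore

$$
K_7=\frac{Q_dC_F}{2}{\cal C}_A=-\frac29{\cal C}_A,\qquad
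K_8=\frac12{\cal C}_S+\frac{N^2-4}{8N}{\cal C}_A=\frac12{\cal C}_S+\frac5{24}{\cal C}_A. \tag{3}
$$

It remains to treat ${\cal H}=c\,\bar s_Lb_R\,\phi^*\phi$ for a scalar of mass $m=m_{\tilde b}$, with unit charges. We take $b(p)\to s(p')\gamma(q,\eta)$, with $m_s=0$ and $\eta\cdot p=\eta\cdot q=0$. We work in $d=4-2\delta$ dimensions and suppress the usual $\overline{\rm MS}$ factors.

For an outgoing gluon of momentum $k$, the triangle and seagull graphs sum to the vertex

$$
-i\,\frac{c\,eg_s}{2\pi^2}\,v^\nu J\,P_R,\qquad v^\nu=(q\cdot k)\eta^\nu-(\eta\cdot k)q^\nu,
$$

$$
J=\Gamma(1+\delta)\int\frac{y\,y'\,dy\,dy'}{[m^2-yy'(k+q)^2-y(1-y-y')k^2]^{1+\delta}}
=\frac{\Gamma(1+\delta)}2\int_0^1\!\!\int_0^1\frac{(y\bar y)^{-\delta}\,u\,dy\,du}{[M^2-(k+uq)^2]^{1+\delta}}. \tag{4}
$$

In the second form we have set $y'=\bar yu$, symmetrized in $y\leftrightarrow\bar y$, and defined $M^2=m^2/(y\bar y)$. Attaching the gluon to the two quark lines gives

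$$
i{\cal M}=\frac{c\,eg_s^2}{2\pi^2}\int\!\frac{d^dk}{(2\pi)^d}\frac{J}{k^2}\,
\bar u_s\left[\frac{\not v\,(\not p'-\not k)P_R}{(p'-k)^2}+\frac{P_R(\not p+\not k+m_b)\not v}{(p+k)^2-m_b^2}\right]u_b . \tag{5}
$$

Assign the Feynman parameter $a_1$ to the denominator in (4) and $a_2$ to the quark propagator. Shift $k=l-a_1uq+a_2p'$ in the first term and $k=l-a_1uq-a_2p$ in the second. The denominators become $a_1M^2(1+\omega_j)-l^2$, where

$$
\omega_s=-t\,a_2u,\qquad\omega_b=t\,\frac{a_2(a_2+a_1u)}{a_1},\qquad t=r\,y\bar y,\qquad r=\frac{m_b^2}{m_{\tilde b}^2}. \tag{6}
$$

For the numerators we use $v(q)=0$, $v(p)=v(p')=m_b^2\eta/2$, and $m_b\,\bar u_sP_R\not\eta\,u_b=T$, where $T=\bar u_s\not\eta\not q\,P_Ru_b$. Both reduce to

$$
T\left[-2l^2/d-a_1M^2\omega_j/2\right].
$$

The tree amplitude of $O_7$ is $eT/8\pi^2$. After the $l$ integration, (5) is therefore equivalent to a dipole coefficient $c\,(\alpha_s/4\pi)I$, with

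$$
I=2\sum_{j=s,b}\int dy\,u\,du\,da_1da_2\left[\frac1{2\delta}+\ln\frac{\mu^2}{m^2}+\frac12\ln\frac{y\bar y}{a_1}-\ln(1+\omega_j)-\frac{\omega_j}{2(1+\omega_j)}\right] \tag{7}
$$

and $a_1+a_2\le1$. Including the prefactor and the sum, the measure has unit weight. The third term gives $\frac12(-2+\frac32)=-\frac14$.

For the last two terms put $(a_1,a_2)=\rho\,(a,\bar a)$. Each $\omega_j$ is proportional to $\rho$, so

$$
\rho\left[\ln(1+\omega_j)+\frac{\omega_j}{2(1+\omega_j)}\right]=\frac12\frac{\partial}{\partial\rho}\left[\rho^2\ln(1+\omega_j)\right]. \tag{8}
$$

After subtraction of the pole, the complete two-loop matrix elements amount to the replacement, for $i=7,8$,

$$
\boxed{\begin{aligned}
&{\cal C}_i\to{\cal C}_i+\frac{\alpha_s}{4\pi}K_i\left[\ln\frac{\mu^2}{m_{\tilde b}^2}+h(r)\right],\\
&h(r)=-\frac14-\int_0^1\!dy\!\int_0^1\!da\!\int_0^1\!u\,du\,\ln\!\left[(1-t\bar au)\Big(1+t\bar au+\frac{t\bar a^2}{a}\Big)\right].
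\end{aligned}} \tag{9}
$$

If sbottoms cannot be pair-produced in $b$ decay, then $t\le1$. The argument of the logarithm then lies between $1-\bar a^2u^2$ and $1+\bar a^2/a$. These two limits give the integrals $2\ln2-\frac32$ and $\frac12(\pi/\sqrt3-1)$. Hence $h$ is real, and

$$
-0.66<h(r)<-0.13\qquad\text{for all }m_{\tilde b}\ge m_b/2 . \tag{10}
$$

The sbottom loop thus produces neither a strong phase nor a large threshold enhancement.

**Anomalous dimensions.** Scale independence of (9) requires a term $-2K_i\,\alpha_s/4\pi$ in $d{\cal C}_i/d\ln\mu$. Equation (6) of [3], transformed to our basis, has $-K_i\,\alpha_s/4\pi$. The signs and color factors agree, but our result is twice as large.

Our normalization can be checked against an independent calculation. Replace the contact vertex by the exchange of a neutral scalar of mass $M_\varphi$, replace the gluon by a photon, and let $r\to0$. Equation (5) then gives

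$$
I=\int_0^1dy\,\frac{y\bar y}{y\bar y-m^2/M_\varphi^2}\ln\frac{y\bar yM_\varphi^2}{m^2}.
$$

For a muon this is an anomalous magnetic moment $\alpha\,m_\mu c\,I/16\pi^3$. With Yukawa coupling $y_lm_\mu/v$ and trilinear coupling $\lambda_\varphi v$, one has $c=-m_\mu y_l\lambda_\varphi/M_\varphi^2$. This reproduces exactly the charged-scalar contribution in Eqs. (20) and (27) of [10].

A further leading-order term, absent from [3], comes from the self-coupling $\lambda(\tilde b^\dagger\tilde b)^2$. The color $D$-term generates $\hat\lambda\equiv\lambda/g_s^2=\frac16\cos^22\theta$. The operators $O_{S,A}$ act on the sbottom as a mass matrix $X$ in color space. The cross term in ${\rm tr}(X+2\lambda\tilde b^\dagger\tilde b+2\lambda\tilde b\tilde b^\dagger)^2$ gives $16\pi^2dX/d\ln\mu=4\lambda(X+{\rm tr}X)$.

Define $d\tau=-(\alpha_s/4\pi)\,d\ln\mu$, with $\tau=0$ at $m_{\tilde g}$. Taking the one-loop gauge terms from [3], we obtain

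$$
\frac{d{\cal C}_S}{d\tau}=16(1-\hat\lambda){\cal C}_S,\qquad\frac{d{\cal C}_A}{d\tau}=(7-4\hat\lambda){\cal C}_A,
$$

$$
\frac{d{\cal C}_7}{d\tau}=-\frac83{\cal C}_7+\frac{32}9{\cal C}_8+2K_7,\qquad\frac{d{\cal C}_8}{d\tau}=-\frac43{\cal C}_8+2K_8. \tag{11}
$$

For $\hat\lambda=0$ and $E=e^{-4\tau/3}$, the dipole coefficients are

$$
\begin{aligned}
{\cal C}_8&=E\,{\cal C}_8^0+\tfrac2{39}(e^{16\tau}-E)-\tfrac1{30}(e^{7\tau}-E),\\
{\cal C}_7&=E^2{\cal C}_7^0+\left(\tfrac83{\cal C}_8^0-\tfrac{28}{585}\right)(E-E^2)+\tfrac8{819}(e^{16\tau}-E^2)+\tfrac8{435}(e^{7\tau}-E^2).
\end{aligned} \tag{12}
$$

We evolve to the larger of $m_{\tilde b}$ and $\mu_b=4.8$ GeV, apply (9), and continue to $\mu_b$ with $K_i=0$. Table 1 shows the results.

| $m_{\tilde b},\,m_{\tilde g}$ (GeV) | $\alpha_s(m_{\tilde g})$ | ${\cal C}_7$ | ${\cal C}_8$ | Two-loop effect on ${\cal C}_7$ | $R_8$ | $\epsilon_0$ |
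|---|---|---|---|---|---|---|
| 4, 15 | 0.163 | −0.207 | −0.74 | −3% | 1.42 | $7.8\times10^{-5}$ |
| 10, 60 | 0.126 | −0.264 | −0.75 | −3% | 1.19 | $3.3\times10^{-4}$ |
| 10, 2000 | 0.083 | −0.333 | −0.72 | −6% | 0.94 | $1.4\times10^{-2}$ |
| 200, 2000 | 0.083 | −0.333 | −0.74 | −2% | 0.97 | $1.4\times10^{-2}$ |

*Table 1. Coefficients at $\mu_b$, with $R_8$ and $\epsilon_0$ defined in (14). We use $\tau=\frac1{15}\ln[\alpha_s(\mu)/\alpha_s(m_{\tilde g})]$ and $\alpha_s=0.216,\ 0.178,\ 0.106$ at $4.8,\ 10,\ 200$ GeV. The first row is for comparison with [2, 3]. Collider limits that depend on the decay modes are not imposed.*

Varying $h$ over the range (10), or $\hat\lambda$ over $\pm0.2$, changes ${\cal C}_7$ by about 1% or less. The rescaling left open in [2] is therefore only a few percent. The mass dependence matters more: it lowers $|{\cal C}_7|$ by 20% in the first row.

## 3. Rare $B$ decays

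In the standard normalization, the shifts of the dipole coefficients are

$$
\delta C_i=-\frac{\sqrt2\pi\alpha_s(m_{\tilde g})}{G_Fm_{\tilde g}m_b\lambda_t}\,\epsilon_{23}^{LR}\,{\cal C}_i ,
$$

and $\delta C_i'$ follows from $\epsilon_{23}^{RL}$. We use $m_b(\mu_b)=4.1$ GeV and $\lambda_t=V_{tb}V_{ts}^*=-0.041$.

The current prediction for the inclusive radiative decay is [11]

$$
10^4\,{\rm BR}(B\to X_s\gamma)=3.54\pm0.14-8.51\,\Delta C_7-2.16\,\Delta C_8,
$$

with $\Delta C_i$ defined at 160 GeV. Leading-order evolution gives $\delta C_7=0.620\,\Delta C_7+0.102\,\Delta C_8$ and $\delta C_8=0.658\,\Delta C_8$. The ratio to the Standard Model rate is then

$$
R=|1+z|^2+|z'|^2,\qquad z^{(\prime)}=-1.94\left(\delta C_7^{(\prime)}+0.084\,\delta C_8^{(\prime)}\right). \tag{13}
$$

The linear term reproduces [11], and the quadratic terms hold up to ${\cal O}(\alpha_s)$. Writing $W=|{\cal C}_7+0.084\,{\cal C}_8|$, we have

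$$
z=\frac{\epsilon^{LR}_{23}}{\epsilon_0},\qquad z'=\frac{\epsilon^{RL}_{23}}{\epsilon_0},\qquad
\epsilon_0=\frac{m_{\tilde g}}{(4.4\times10^6\,{\rm GeV})\,\alpha_s(m_{\tilde g})\,W},
$$

$$
\delta C_8^{(\prime)}=-R_8\,z^{(\prime)},\qquad R_8=\frac{|{\cal C}_8|}{1.94\,W}. \tag{14}
$$

The effective Standard Model coefficient in $B\to K^*\gamma$ is $-0.38$ [8], so the relative shift of that amplitude is $-2.6\,\delta C_7$. For the points of Table 1, Eq. (13) gives $z=-(2.3\text{–}2.5)\,\delta C_7$. Using the same $z$ in exclusive decays is therefore slightly conservative.

We quote 95% limits, requiring a total $\Delta\chi^2\le3.84$ with Gaussian errors. Both $z$ and $z'$ are free and complex throughout.

**Rate and polarization.** The measured branching ratio is $(3.49\pm0.19)\times10^{-4}$ [11]. LHCb has measured the ratio $w$ of right- to left-handed photon amplitudes [12]. These give

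$$
R=0.986\pm0.066,\qquad w=\frac{z'+m_s/m_b}{1+z}=(0.05\pm0.05)+i\,(0.01\pm0.05). \tag{15}
$$

It follows that $|1+z|<1.06$ and $|w-m_s/m_b|<0.135$, where $m_s/m_b=0.02$ and the 10% correlation in $w$ is included. The phase of $1+z$ remains undetermined.

That phase is usually bounded by the direct CP asymmetry in $B\to K^*\gamma$, using a Standard Model strong phase of $0.07\pm0.04$ [8]. Here the new amplitude has its own strong phase from the one-loop matrix element of $O_8$ [13]. It has the same sign and equals $\frac29\alpha_s{\cal C}_8/{\cal C}_7=0.10$–$0.17$. The asymmetry is proportional to the difference of the two phases, which can vanish. The inclusive asymmetry used in [3] is subject to large long-distance corrections [14]. We therefore use two other observables.

**The decay $B\to K^*\mu^+\mu^-$.** The T-odd CP asymmetry $A_7$ needs no strong phase [15]. At large recoil, and for $C_{10}=-C_9$, the transversity amplitudes [15] are

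$$
A_{\perp,\parallel}=\pm\sqrt{\frac{q^2}2}\left[1+\sigma-\frac{q_0^2}{q^2}(1+z\pm z')\right],\qquad A_0=-q_L(a_0+\sigma),
$$

up to a slowly varying common factor. Here $\sigma=\pm1$ labels the lepton chirality and $a_0=1-(q_0^2/m_B^2)(1+z-z')$. The zero of the forward-backward asymmetry is $q_0^2=4.2\ {\rm GeV}^2$ [16]. The parameter $q_L$ contains a ratio of form factors and is treated as constant. The measured longitudinal fraction, $F_L=0.69$ in the bin $[1.1,6]\ {\rm GeV}^2$ [17], fixes $q_L^2=6.2\ {\rm GeV}^2$.

The binned asymmetries are then, up to a conventional sign in $A_7$,

$$
A_{FB}=\frac3{2D}\int dq^2\left[q^2-q_0^2(1+{\rm Re}\,z)\right],\qquad A_7=\kappa\,{\rm Im}(z-z'),
$$

$$
\kappa=\frac{q_Lq_0^2}{D}\int\frac{dq^2}{\sqrt{q^2}}\Big(1-\frac{q^2}{m_B^2}\Big)\Big(1-\frac{4m_\mu^2}{q^2}\Big),
$$

$$
D=\int dq^2\Big[2q^2-2q_0^2(1+{\rm Re}\,z)+\frac{q_0^4R}{q^2}+q_L^2(1+|a_0|^2)\Big].
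$$

In the bin $[1.1,2.5]\ {\rm GeV}^2$ these formulae give $A_{FB}=-0.22$ for $z=0$ and $+0.24$ for $z=-2$. The measured value is $-0.229\pm0.047$ [18], which requires $1+{\rm Re}\,z\gtrsim0.8$. This removes the reversed-sign solution, already disfavored in [19], and allows us to evaluate $\kappa$ at the Standard Model point.

We find $\kappa=0.27$ in $[0.1,0.98]\ {\rm GeV}^2$ and $\kappa=0.33$ in $[1.1,6]\ {\rm GeV}^2$. The second value corresponds to $|A_7|=0.87\,|{\rm Im}\,\delta C_7|$, while fuller calculations give slopes of 0.91 and 0.71 [20].

The measurements in these two bins are $A_7=0.112\pm0.064$ (method of moments) and $-0.045\pm0.050$ (likelihood fit) [17]. The two determinations differ by two standard deviations and average to $0.026\pm0.129$. Lowering $\kappa$ by 20% to allow for theoretical errors, we obtain

$$
|{\rm Im}(z-z')|\le0.033+0.161\,\chi_1, \tag{16}
$$

where $\chi_1^2$ is the contribution of $A_7$ to $\Delta\chi^2$.

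**The decay $B\to\phi K_S$.** Comparing this mode with $B\to J/\psi K_S$ isolates new phases in the decay amplitude [21]. By parity, it depends on $\delta C_8+\delta C_8'$. Neglecting doubly Cabibbo-suppressed terms, the two CP-conjugate amplitudes are

$$
\bar A,\ A=P\pm iYp_8,\qquad Y={\rm Im}(\delta C_8+\delta C_8').
$$

Here $p_8$ is the chromomagnetic matrix element, and $P$ contains everything else. Both may have arbitrary strong phases.

The time-dependent asymmetry determines $|\bar A/A|^2=(1-C)/(1+C)$ and $|\arg(\bar A/A)|=2|\Delta\beta|$, where $\Delta\beta=\beta_{\rm eff}-\beta$. Since $|\bar A-A|^2=4Y^2|p_8|^2$,

$$
Y^2B_8=\frac{{\rm BR}(\phi K^0)}2\left[1-\sqrt{1-C^2}\cos2\Delta\beta\right]\simeq{\rm BR}(\phi K^0)\left[\Delta\beta^2+\frac{C^2}4\right]. \tag{17}
$$

The quantity $B_8$ is the branching ratio that $C_8=1$ would generate by itself. Both $P$ and the strong phases have dropped out.

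At leading order in QCD factorization [22], with an asymptotic distribution amplitude,

$$
B_8=\tau_B\frac{G_F^2\lambda_t^2f_\phi^2F_+^2|\vec p_\phi|^3}{4\pi}\left(\frac{2\alpha_s}{3\pi}\right)^2=9.1\times10^{-6},
$$

for $f_\phi=0.23$ GeV and a $B\to K$ form factor $F_+=0.35$.

The data [23] are ${\rm BR}(\phi K^0)=7.3\times10^{-6}$, $C=0.01\pm0.14$, $\sin2\beta_{\rm eff}=0.74^{+0.11}_{-0.13}$ and $\beta=22.2^\circ$. They correspond to $\Delta\beta=0.03\pm0.094$. Lowering $|p_8|$ by 30% to allow for corrections to factorization, we obtain $|Y|\le0.039+0.121\,\chi_2$, where $\chi_2^2$ is the contribution of this mode. For any spectrum with $R_8\ge0.9$, including all those in Table 1,

$$
|{\rm Im}(z+z')|\le0.043+0.135\,\chi_2 . \tag{18}
$$

**Combined bounds.** Add (16) and (18), and apply the Cauchy–Schwarz inequality with $\chi_1^2+\chi_2^2\le3.84$. This gives

$$
|{\rm Im}\,z|\le0.038+0.98\sqrt{0.161^2+0.135^2}=0.244 .
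$$

The real part follows from $(1+{\rm Re}\,z)^2\simeq R/(1+|w|^2)-({\rm Im}\,z)^2$, with $0.856<R<1.116$ and $|w|<0.155$. The opposite chirality follows from $z'=(1+z)(w-m_s/m_b)+z\,m_s/m_b$. Altogether,

$$
\boxed{\begin{gathered}
-0.12\,\epsilon_0<{\rm Re}\,\epsilon_{23}^{LR}<0.06\,\epsilon_0,\qquad|{\rm Im}\,\epsilon_{23}^{LR}|<0.25\,\epsilon_0,\\
|\epsilon_{23}^{LR}|<0.28\,\epsilon_0,\qquad|\epsilon_{23}^{RL}|<0.15\,\epsilon_0 .
\end{gathered}} \tag{19}
$$

Without the hadronic input (18), Eqs. (15) and (16) still give $|{\rm Im}\,z|\lesssim0.4$. The other two couplings follow from $\epsilon^{LL}_{23}=\epsilon^{LR}_{23}\tan\theta$ and $\epsilon^{RR}_{23}=\epsilon^{RL}_{23}\cot\theta$.

The rate analysis of [3] allows $|z|\lesssim2$ and $|z'|\lesssim1$, so both moduli are reduced by a factor of about seven. At the original masses, (19) reads

$$
|\epsilon_{23}^{LR}|<2.2\times10^{-5},\qquad|\epsilon_{23}^{RL}|<1.2\times10^{-5}.
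$$

The gain over [3] in the couplings themselves is about five, because the corrected amplitude is smaller. The gain over the illustrative single-chirality bound of [2] is about two. For a 2 TeV gluino and the sbottom masses of Table 1, the limits are $3.9\times10^{-3}$ and $2.1\times10^{-3}$, still an order of magnitude below $|V_{ts}|$.

Flavor-diagonal superpartner loops also rescale the Standard Model amplitude, by up to 7% at $m_{\tilde g}=15$ GeV [3]. We have absorbed this real shift into ${\rm Re}\,z$. Separating it would displace the first interval in (19) by up to $0.07\,\epsilon_0$ and raise 0.28 to 0.31.

**The decay $b\to sg$.** The leading-order branching ratio is $0.10\,(|C_8|^2+|C_8'|^2)$. The Standard Model value of 0.5% [24] corresponds to an effective $|C_8|=0.22$. The imaginary part of $z$ does not interfere in the CP average, so

$$
{\rm BR}(b\to sg)\lesssim0.10\left[(0.22+0.12R_8)^2+(0.25^2+0.15^2)R_8^2\right].
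$$

This is about 3% at the original masses and 2% for a 2 TeV gluino. Both values lie below the 5–10% left open in [2].

**The decay $b\to d\gamma$.** The measured and predicted inclusive branching ratios are $(14.1\pm5.7)\times10^{-6}$ and $(16.8\pm1.7)\times10^{-6}$ [25]. The total is therefore below $25.3\times10^{-6}$.

By (13), a new amplitude acting alone would give $354\times10^{-6}\,|\epsilon_{13}/\epsilon_0|^2$. The $RL$ amplitude adds incoherently. For the $LR$ amplitude we use the triangle inequality, which holds for any phase. Thus

$$
|\epsilon_{13}^{LR}|<\frac{\sqrt{25.3}+\sqrt{16.8}}{\sqrt{354}}\,\epsilon_0\simeq0.49\,\epsilon_0,\qquad
|\epsilon_{13}^{RL}|<\sqrt{\frac{25.3}{354}}\,\epsilon_0\simeq0.27\,\epsilon_0 . \tag{20}
$$

## 4. Conclusion

We have computed the two-loop sbottom matrix elements for $b\to s\gamma$ and $b\to sg$ that were left open in [2, 3]. Below the pair-production threshold they are described by a single real, bounded function. Their scale dependence doubles the previously reported mixing into the dipole operators, and their normalization is confirmed by a known contribution to the muon magnetic moment.

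The resulting bounds, (19) and (20), hold with both chiralities present and with arbitrary phases. They do not depend on how the sbottom decays, and they extend beyond the excluded mass window. They limit the new $b\to s\gamma$ amplitudes to 28% and 15% of the Standard Model amplitude, and they rule out the large charmless rate suggested in [2].

The calculation is not a full next-to-leading order analysis. That would require two-loop matching and three-loop mixing, and we expect these to change $\epsilon_0$ by roughly 15%. The limit on the phase uses leading-order hadronic amplitudes with the stated allowances, rather than a global fit. It also uses only the 3 fb$^{-1}$ measurements of $A_7$. The 8.4 fb$^{-1}$ asymmetries [26] are consistent with zero and should sharpen (16). We have not reanalyzed $B$ mixing.
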